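\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Av}{\mathsf E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\Es}{\operatorname{Es}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\life}{\mathsf T}
\newcommand{\ab}[1]{\langle #1\rangle}

\title{Loop-erased random walk and the lattice $\varphi^4$ model at $n=-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

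\begin{document}

\begin{abstract}
Field theory predicts that the dimension of loop-erased random walk is
determined by the crossover operator of the $\varphi^4$ model with $n=-2$
components. The known rigorous spin representations of loop-erased random
walk use other, specially constructed, actions. We prove the prediction for
the ordinary lattice $\varphi^4$ model, at every positive coupling and in
every dimension $d\geq2$. For $d=2,3$ the crossover correlation function is
comparable to the one-point function of loop-erased random walk, and the walk
underlying the spin system has the same scaling limit. At infinite coupling
we recover all multipoint functions exactly.
\end{abstract}

\maketitle

\section{Introduction}

Erasing the loops of a simple random walk in the order they are created
leaves a random self-avoiding path, the \emph{loop-erased random walk}. On
$\Z^d$ it has a scaling limit $\cK_d$. This is $\mathrm{SLE}_2$ for
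$d=2$~\cite{LSW}, Brownian motion for $d\geq4$~\cite{Law91}, and a set
constructed by Kozma for $d=3$~\cite{Kozma}. The Hausdorff dimension of
$\cK_d$ equals the growth exponent of the number of steps. It is $5/4$ in the
plane~\cite{Kenyon} and $2$ for $d\geq4$. For $d=3$ the equality is proved
in~\cite{Shi}, and the value is unknown.

Wiese and Fedorenko~\cite{WF}, building on~\cite{FLW}, proposed to compute
this dimension from the $O(n)$-symmetric $\varphi^4$ theory at $n=-2$,
realised by two complex fermions and one complex boson. The two-point
function of this theory does not depend on the coupling~\cite{BT,Fisher}.
Their prediction is that a composite field, the crossover operator, scales
like the indicator function of the loop-erased path. Perturbation theory then
gives the value $1.62$ for $d=3$, in line with simulations.

The first rigorous link is due to Helmuth and Shapira~\cite{HS}, who wrote
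the one-point function of loop-erased random walk as a spin correlation
function. Their actions contain nilpotent bosons, and four- and six-body
interactions between neighbouring sites with finely tuned coefficients.
Shapira and Wiese~\cite{SW} obtained a version with ordinary bosons and a
non-polynomial action, and treated further marked points by adding further
fields; see also~\cite{PSW}. To pass from these exact actions to the
$\varphi^4$ model one discards terms that are believed to be irrelevant. As
far as we know, this step has not been justified.

Here we work with the $\varphi^4$ model itself. The boson is an ordinary
complex field, the only interaction is the on-site quartic term, and its
coefficient $g>0$ is arbitrary. Let $B_R=\{x\in\Z^d:|x|<R\}$, and let
$U_{g,R}(b)$ be the correlation function of the crossover operator at $b$
with sources at the origin and on the boundary of $B_R$. It is defined in
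Section~\ref{sec:precise}.

\begin{theorem}\label{thm:informal}
Let $d\geq2$, and let $\LE$ be the loop erasure of simple random walk started
at $0$ and killed on leaving $B_R$.
\begin{enumerate}
\item[(i)] For each $b\in B_R$,
$\ \P[b\in\LE]=\lim_{g\to\infty}\sqrt{4g/\pi}\;U_{g,R}(b)$.
\item[(ii)] For every fixed $g>0$, and with constants depending only on $d$
and $g$,
\[
\sum_{b\in B_R}U_{g,R}(b)\asymp\E|\LE|,\qquad R\geq 4 .
\]
If $d\in\{2,3\}$, then also $U_{g,R}(b)\asymp\P[b\in\LE]$ for
$R/4\leq|b|\leq R/2$.
\end{enumerate}
\end{theorem}

Part (i) is the analogue of~\cite[Theorem~1]{HS} for the $\varphi^4$ model.
Part (ii) is the main result. It shows that for every $g>0$
\[
\lim_{R\to\infty}\frac{\log\sum_bU_{g,R}(b)}{\log R}=\dim_{\mathrm H}(\cK_d),
\]
which is the identification predicted in~\cite{WF}. For $d=4$ it also gives
the logarithmic correction $\sum_bU_{g,R}(b)\asymp R^2(\log R)^{-1/3}$, with
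no smallness assumption on $g$.

The proofs rest on an exact identity. The spin system is represented by a
self-interacting walk whose loop erasure has \emph{exactly} the law of
loop-erased random walk, for every $g$. What remains is to show that the
loops of this walk do not matter.

\section{Precise formulation of the results}\label{sec:precise}

Let $\cV$ be a finite set with edge weights $\beta_{xy}=\beta_{yx}\geq0$,
$\beta_{xx}=0$, that make it a connected graph. Let $m_x^2\geq0$ be vertex
weights, not all zero. Put $r_x=m_x^2+\sum_y\beta_{xy}$ and
$A_{xy}=r_x1_{x=y}-\beta_{xy}$. The matrix $A$ is positive definite. We
identify $h\in\mathbb C^\cV$ with a diagonal matrix, and for
$\operatorname{Re}h\geq0$ we write
\[
D(h)=\det(A+h),\qquad G_h=(A+h)^{-1},\qquad u_h(x)=\sum_cG_h(x,c)m_c^2 .
\]

\subsection{The spin system}

The spin at $x$ is $\sigma_x=(\phi^1_x,\phi^2_x,\phi^3_x)$, with conjugate
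$\bar\sigma_x$. For $j=1,2$ the $\phi^j_x,\bar\phi^j_x$ are Grassmann
generators, while $\phi^3_x\in\mathbb C$. With
$\bar\sigma_x\cdot\sigma_y=\sum_j\bar\phi^j_x\phi^j_y$, the action is
\begin{equation}\label{eq:action}
S=\sum_{x,y}A_{xy}\,\bar\sigma_x\cdot\sigma_y
+g\sum_x(\bar\sigma_x\cdot\sigma_x)^2,\qquad g>0 .
\end{equation}
We set $\ab F=\int Fe^{-S}/\int e^{-S}$, where $\int$ is the Berezin integral
in the first two colours and the Lebesgue integral in the third. All we need
about it is the Gaussian formula, see~\cite{BIS}: with the usual
normalisation, the integral of $e^{-\bar\phi^j(A+h)\phi^j}$ over colour $j$
is $D(h)$ for $j=1,2$ and $D(h)^{-1}$ for $j=3$, and inserting
$\phi^j_a\bar\phi^j_c$ multiplies it by $G_h(a,c)$.

The crossover operator is $\bar\phi^1_b\phi^2_b$. Our observables are
\begin{equation}\label{eq:obs}
U(a,b)=\sum_cm_c^2\,\ab{\phi^1_a\,\bar\phi^1_b\phi^2_b\,\bar\phi^2_c},
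\qquad \tau_x=\bar\phi^1_x\phi^1_x+\bar\phi^3_x\phi^3_x .
\end{equation}
By the \emph{model on $B_R$} we mean $\cV=B_R$, with $\beta_{xy}=1$ for
nearest neighbours and $m_x^2$ the number of neighbours of $x$ outside $B_R$.
In this case $A$ is the Dirichlet Laplacian, and $U_{g,R}(b)=U(0,b)$.

\subsection{Loop-erased and weakly loop-erased walk}

Under $\P_a$, let $X$ start at $a$, jump from $x$ to $y$ at rate
$\beta_{xy}$, and die at rate $m_x^2$. Let $\life$ be its lifetime, $L_x(s)$
the time spent at $x$ before time $s$, and $L=L(\life)$. The
\emph{skeleton} of $X$ is the sequence of vertices it visits, and $\LE$ is
the chronological loop erasure of the skeleton. The Feynman--Kac formula
reads
\begin{equation}\label{eq:FK}
G_h(a,c)=\E_a\int_0^\life e^{-h\cdot L(s)}1_{X_s=c}\,ds,\qquad
m_c^2G_h(a,c)=\E_a[e^{-h\cdot L};X_{\life-}=c].
\end{equation}
In particular $u_h(a)=\E_a[e^{-h\cdot L}]$.

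\emph{Weakly loop-erased walk} is the measure on trajectories
\begin{equation}\label{eq:Q}
d\Q_a=\rho(L)\,d\P_a,\qquad
\rho(t)=e^{-g\sum_xt_x^2}\,\frac{D(2gt)}{D(0)} .
\end{equation}
We write $\Q_a[F]$ for the integral of $F$.

\begin{remark}
The name refers to a heuristic that plays no role in the proofs. One may
picture a growing path that, for each earlier time $s$ at which it occupied
its current position, is cut back to time $s$ at rate $2g\,ds$. This is close
to the diagrammatic picture in~\cite{WF}.
\end{remark}

On $\Z^d$, let $\eta^N$ be the loop erasure of simple random walk from $0$
stopped on leaving $B_N$. Let $\Es(N)$ be the probability that an independent
walk from $0$, stopped in the same way, avoids $\eta^N$ from its first step
on. For $d\in\{2,3\}$ it is known that
\begin{gather}
c\,m/N\leq\Es(N)/\Es(m)\leq C\quad(1\leq m\leq N),\qquad
\E|\eta^N|\geq cN^2\Es(N),\label{eq:Es}\\
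\P[b\in\eta^N]\geq cN^{2-d}\Es(N)\quad(N/4\leq|b|\leq N/2).\label{eq:onept}
\end{gather}
For $d=2$ see~\cite[Sections~1 and~3.2]{BM} and the proof
of~\cite[Theorem~5.7]{Masson}. For $d=3$ see~\cite[Corollary~1.3]{LS}
and~\cite[Theorem~1.3]{HLS}.

\subsection{Main results}

The first result is exact, and holds on any finite graph.

\begin{theorem}\label{thm:exact}
Let $a,b,c\in\cV$.
\begin{enumerate}
\item[(a)] For every $g>0$, $\Q_a$ is a probability measure, and $\LE$ has
the same law under $\Q_a$ as under $\P_a$.
\item[(b)] For every $g>0$ and every polynomial $F$,
\[
m_c^2\ab{\phi^1_a\bar\phi^1_cF(\tau)}=\Q_a[F(L);X_{\life-}=c],\qquad
U(a,b)=\Q_a[L_b].
\]
\item[(c)] For distinct $b_1,\dots,b_k\in\cV$,
\[
\lim_{g\to\infty}\Big(\frac{4g}{\pi}\Big)^{k/2}
m_c^2\ab{\phi^1_a\bar\phi^1_c\tau_{b_1}\cdots\tau_{b_k}}
=\P_a[b_1,\dots,b_k\in\LE,\ X_{\life-}=c].
\]
\end{enumerate}
\end{theorem}

Thus all multipoint functions are encoded without adding components to the
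spins. The next two results concern a fixed coupling. From now on, constants
may depend on $d$ and $g$.

\begin{theorem}\label{thm:bounds}
For the model on $B_R$ with $g>0$ we have $U_{g,R}(b)\geq c\,\P_0[b\in\LE]$
for all $b$. Moreover,
\begin{align}
U_{g,R}(b)&\leq C\,G_0(0,b)\,\frac{R\Es(R)}{1+\min(|b|,R-|b|)}
&&\text{if }d\in\{2,3\},\label{eq:up23}\\
\sum_bU_{g,R}(b)&\leq CR^2\alpha_d(R)&&\text{if }d\geq4,\label{eq:up4}
\end{align}
where $\alpha_4(R)=(\log R)^{-1/3}$ and $\alpha_d(R)=1$ for $d\geq5$.
\end{theorem}

\begin{theorem}\label{thm:limit}
Let $d\in\{2,3\}$ and $g,\eps>0$. For the model on $B_R$,
\[
\lim_{R\to\infty}\Q_0\big[\dist(X_s,\LE)<\eps R\text{ for all }s<\life\big]=1 .
\]
Hence the rescaled range of weakly loop-erased walk has the same scaling
limit in the Hausdorff metric as loop-erased random walk. For $d=2$ this is
the trace of radial $\mathrm{SLE}_2$.
\end{theorem}

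It is conjectured in~\cite{HS} that removing the six-body term from their
symmetric action does not change its behaviour. We do not study that
truncated action, but Theorems~\ref{thm:bounds} and~\ref{thm:limit} establish
the corresponding universality for~\eqref{eq:action}.
Theorem~\ref{thm:limit} also provides a connection with $\mathrm{SLE}_2$ of
the kind asked for in~\cite{HS}. We do not determine
$\dim_{\mathrm H}(\cK_3)$, nor do we justify its perturbative evaluation.

Several of our tools are borrowed. The measure $\Q_a$ is the
Brydges--Fr\"ohlich--Spencer representation~\cite{BFS,BIS}
of~\eqref{eq:action}, which at $n=-2$ turns out to be explicit. The
separation argument and the three-scale decomposition in
Section~\ref{sec:low} adapt methods of Masson~\cite{Masson}.
Section~\ref{sec:high} adapts Lawler's third-moment
argument~\cite[Chapter~7]{Law91}. The idea behind Section~\ref{sec:limit},
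that a path is constrained by the requirement that adding loops restores the
random walk, comes from~\cite{SS}. It has recently been used to characterise
$\cK_3$~\cite{Cai,CLS}.

\begin{proof}[Proof of Theorem~\ref{thm:informal}]
Part (i) follows from Theorem~\ref{thm:exact}(b) and (c), with $k=1$, by
summing over $c$. The lower bounds in (ii) are contained in
Theorem~\ref{thm:bounds}.

Let $d\in\{2,3\}$. The Green function $G_0(0,b)$ is at most $C/(1+|b|)$ for
$d=3$ and at most $C\log(2R/(1+|b|))$ for $d=2$. For $|b|\geq R/2$ it is at
most $C(1+R-|b|)R^{1-d}$. So the right side of~\eqref{eq:up23} sums to at
most $CR^2\Es(R)$, and it is at most $CR^{2-d}\Es(R)$ when
$R/4\leq|b|\leq R/2$. Now apply~\eqref{eq:Es} and~\eqref{eq:onept}.

Let $d\geq4$, and let $Y$ be discrete-time simple random walk on $\Z^d$. Call
$t$ retained if $Y(t,\infty)$ avoids the loop erasure of $Y[0,t]$. With
probability tending to one, at least $cR^2\alpha_d(R)$ times $t\leq R^2$ are
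retained; see~\cite[Section~7.7]{Law91} and~\cite{Law95}. With probability
bounded below, $Y[0,R^2]\subset B_R$, and then these times give distinct
vertices of $\LE$. Hence $\E|\LE|\geq cR^2\alpha_d(R)$, and~\eqref{eq:up4}
completes the proof.
\end{proof}

Section~\ref{sec:exact} proves Theorem~\ref{thm:exact} and the lower bound in
Theorem~\ref{thm:bounds}. The two upper bounds are proved in
Sections~\ref{sec:low} and~\ref{sec:high}, and Theorem~\ref{thm:limit} in
Section~\ref{sec:limit}.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

\subsection{An imaginary potential}

Let $(\xi_x)$ be independent centred Gaussians of variance $2g$, with
expectation $\Av$. Call a polynomial \emph{multi-affine} if it has degree at
most one in each variable. All minors of $A+h$ are multi-affine in $h$.
Hence so are $D(h)$, $D(h)G_h(x,y)$ and $D(h)u_h(x)$.

\begin{lemma}\label{lem:gauss}
If $P$ is multi-affine and $t\in[0,\infty)^\cV$, then
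\begin{equation}\label{eq:gauss}
\Av\big[P(i\xi)e^{-i\xi\cdot t}\big]=e^{-g\sum_xt_x^2}P(2gt).
\end{equation}
Consequently, if $D(h)f(h)$ is multi-affine and $F$ is $\P_a$-integrable,
\begin{equation}\label{eq:master}
\Q_a[F\,f(2gL)]=\frac1{D(0)}\,
\Av\Big[D(i\xi)f(i\xi)\,\E_a[Fe^{-i\xi\cdot L}]\Big].
\end{equation}
\end{lemma}

\begin{proof}
In one variable $\Av[e^{-i\xi t}]=e^{-gt^2}$, and differentiating gives
$\Av[i\xi e^{-i\xi t}]=2gt\,e^{-gt^2}$. Independence and linearity
give~\eqref{eq:gauss}. For~\eqref{eq:master} take $P=Df$ and $t=L$, and use
Fubini's theorem.
\end{proof}

We also note that, for $h\geq0$,
\begin{equation}\label{eq:mono}
h'\mapsto D(h+h')/D(h')\quad\text{is non-increasing on }[0,\infty)^\cV .
\end{equation}
Indeed, its logarithmic derivative in $h'_x$ is
$G_{h+h'}(x,x)-G_{h'}(x,x)\leq0$.

\subsection{The loop erasure}

Let $\eta$ be a self-avoiding path from $a$ to $c$. Let $\beta(\eta)$ be the
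product of its edge weights, and let $D_\eta(h)$ be the determinant of $A+h$
with the rows and columns in $\eta$ removed. For $\operatorname{Re}h\geq0$,
\begin{equation}\label{eq:LE}
\E_a[e^{-h\cdot L};\LE=\eta]=m_c^2\,\beta(\eta)\,D_\eta(h)/D(h).
\end{equation}
This is the classical formula for loop-erased walk,
see~\cite[Chapter~9]{LL}. The loops erased at the $j$th vertex of $\eta$
contribute the diagonal Green function of the graph with the earlier vertices
removed, and the product telescopes by Cramer's rule. The sums converge
absolutely for $\operatorname{Re}h\geq0$.

\begin{prop}\label{prop:LE}
For $h\geq0$,
\begin{equation}\label{eq:restrict}
\Q_a\Big[e^{-h\cdot L}\frac{D(h+2gL)}{D(2gL)};\LE=\eta\Big]
=m_c^2\,\beta(\eta)\frac{D_\eta(h)}{D(0)} .
\end{equation}
In particular Theorem~\ref{thm:exact}(a) holds, and
\begin{equation}\label{eq:shorter}
\Q_a[e^{-h\cdot L}]\geq\E_a[e^{-h\cdot L}].
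\end{equation}
\end{prop}

\begin{proof}
Apply~\eqref{eq:master} with $f(h')=D(h+h')/D(h')$ and
$F=e^{-h\cdot L}1_{\LE=\eta}$. By~\eqref{eq:LE}, the left side
of~\eqref{eq:restrict} equals $m_c^2\beta(\eta)\Av[D_\eta(h+i\xi)]/D(0)$. By
\eqref{eq:gauss} with $t=0$, the average is $D_\eta(h)$.

Taking $h=0$ gives $\Q_a[\LE=\eta]=\P_a[\LE=\eta]$, which is
Theorem~\ref{thm:exact}(a). Summed over $\eta$, the right side
of~\eqref{eq:restrict} is $\E_a[e^{-h\cdot L}]D(h)/D(0)$. By~\eqref{eq:mono},
the left side sums to at most $\Q_a[e^{-h\cdot L}]D(h)/D(0)$.
\end{proof}

\subsection{Computing the correlation functions}

\begin{prop}\label{prop:corr}
Theorem~\ref{thm:exact}(b) holds, and
\begin{equation}\label{eq:escape}
U(a,b)=\Q_b\big[G_{2gL}(b,a)\big].
\end{equation}
\end{prop}

\begin{proof}
The identity $e^{-gt^2}=\Av[e^{-i\xi t}]$ remains true for
$t=\bar\sigma_x\cdot\sigma_x$, as one sees by expanding in the nilpotent
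part. So $e^{-S}$ is the average of the Gaussian weights with matrix
$A+i\xi$. The integrands below are bounded by a polynomial in $\xi$ and
$\phi^3$ times a Gaussian in $\phi^3$, so we may average over $\xi$ last.
First, $\int e^{-S}=\Av[D(i\xi)]=D(0)$.

Inserting $e^{-h\cdot\tau}$, with $h\geq0$, adds $h$ to the matrices of
colours $1$ and $3$, whose determinants cancel. By~\eqref{eq:FK}
and~\eqref{eq:master},
\[
m_c^2\ab{\phi^1_a\bar\phi^1_ce^{-h\cdot\tau}}
=\frac{\Av[D(i\xi)\,m_c^2G_{h+i\xi}(a,c)]}{D(0)}
=\Q_a[e^{-h\cdot L};X_{\life-}=c].
\]
Differentiating at $h=0$ gives the first identity in (b). In the same way,
\[
U(a,b)=\Av\big[D(i\xi)\,G_{i\xi}(a,b)\,u_{i\xi}(b)\big]/D(0).
\]
We use~\eqref{eq:master} on this in two ways. Since
$G_h(a,b)u_h(b)=-\partial_{h_b}u_h(a)=\E_a[L_be^{-h\cdot L}]$, it equals
$\Q_a[L_b]$. Since $u_h(b)=\E_b[e^{-h\cdot L}]$, the choice $f(h)=G_h(b,a)$
gives~\eqref{eq:escape}.
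\end{proof}

\subsection{Local times}

Let $\omega$ be a skeleton that ends at $c$ and visits each $x$ exactly $n_x$
times. From the definition of $\Q_a$,
\begin{equation}\label{eq:density}
\Q_a[\text{skeleton}=\omega,\ L\in dt]=m_c^2\,\beta(\omega)\,\rho(t)
\prod_{x\in\omega}\frac{t_x^{n_x-1}}{(n_x-1)!}\,e^{-r_xt_x}\,dt_x ,
\end{equation}
where the product is over distinct vertices and $t_x=0$ off $\omega$. Let
$\zeta_x$ have density proportional to $e^{-r_xt-gt^2}$ on $(0,\infty)$.

\begin{lemma}\label{lem:dom}
Under $\Q_a$, given the skeleton $\omega$ and all other local times, $L_x$
stochastically dominates $\zeta_x$ for each $x\in\omega$. Consequently, for
non-negative non-increasing functions $f_x$,
\[
\Q_a\Big[\prod_{x\in\eta}f_x(L_x)\Bigm|\LE=\eta\Big]
\leq\prod_{x\in\eta}\E f_x(\zeta_x).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:density}, the conditional density of $L_x$ is that of $\zeta_x$
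times a multiple of $t_x^{n_x-1}D(2gt)$. This factor is non-decreasing in
$t_x$, which gives the domination. For the second claim, condition on the
skeleton and integrate out one local time at a time.
\end{proof}

In particular $U(a,b)=\Q_a[L_b]\geq\E[\zeta_b]\,\P_a[b\in\LE]$. This is the
lower bound in Theorem~\ref{thm:bounds}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(c)]
Take $\omega=\eta$ self-avoiding in~\eqref{eq:density}, and substitute
$t=s/\sqrt g$. As $g\to\infty$,
$D(2\sqrt g\,s)\sim D_\eta(0)\prod_{x\in\eta}2\sqrt g\,s_x$. So the density
converges pointwise to
\[
\P_a[\LE=\eta]\prod_{x\in\eta}2s_xe^{-s_x^2}\,ds_x .
\]
These limits have total mass one. By Scheff\'e's lemma, the joint law of the
skeleton and $\sqrt g\,L$ converges in total variation. The density
$2se^{-s^2}$ has mean $\sqrt\pi/2$. By (b), it only remains to bound the
moments of $\sqrt g\,L_x$ uniformly in $g$.

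For $p\geq1$, differentiating $u_h(a)$ gives
$\E_a[L_x^pe^{-h\cdot L}]=p!\,G_h(a,x)G_h(x,x)^{p-1}u_h(x)$. For $p\geq2$
this equals $p\,G_h(x,x)\E_a[L_x^{p-1}e^{-h\cdot L}]$. For $h\geq0$ we have
$h_xG_h(x,x)\leq1$, since this is the probability of being killed at $x$ by
the potential $h$. Hence~\eqref{eq:master} yields
\[
\Q_a[L_x^p]=p\,\Q_a\big[L_x^{p-1}G_{2gL}(x,x)\big]
\leq\frac p{2g}\,\Q_a[L_x^{p-2}],
\]
and the even moments are bounded by induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounds} for $d=2,3$}\label{sec:low}

By~\eqref{eq:escape} and Lemma~\ref{lem:dom}, we must bound the probability
that a walk escapes from a loop-erased walk that kills it only at a finite
rate. We show that this is at most a constant times the probability of
avoiding the loop-erased walk altogether.

In this section $X$ is the walk on all of $\Z^d$, with rate one along each
edge. It starts at $0$ unless indicated otherwise, and $T_n$ is its exit time
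from $B_n$. We write $B(x,n)=x+B_n$. Harnack's inequality and other standard
random walk estimates are used freely; see~\cite{LL}.

\subsection{Known estimates}

For finite $\Omega\ni0$, let $\eta^\Omega$ be the loop erasure of a walk from
$0$ stopped on leaving $\Omega$. It is independent of $X$. Let $\eta|_n$ be
the initial segment of a path $\eta$, up to and including its first vertex
outside $B_n$. Let $\lambda_m$ be the part of $\eta^N$ strictly after its
last visit to $B_m$. For $v\in\Lambda\subset\Z^d$, let $e_r(v,\Lambda)$ be
the probability that a walk from $v$ makes no return to $\Lambda$ before it
first reaches distance greater than $r$ from $v$.

We use the following four facts. The references differ slightly in their
conventions for balls and endpoints, which affects only the constants.

\begin{enumerate}
\item[(I1)] For $1\leq m\leq N/2$,
$\ \P[X[0,T_N]\cap\lambda_m=\emptyset]\leq C\Es(N)/\Es(m)$.
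See~\cite[Propositions~5.2 and~5.3]{Masson} for $d=2$
and~\cite[Corollary~1.3]{LS} for $d=3$.

\item[(I2)] The laws of $\eta^\Omega|_n$, for $\Omega\supset B_{8n}$, agree
up to multiplicative constants. For $8n\leq m\leq N$, the paths $\eta^N|_n$
and $\lambda_m$ are independent up to multiplicative constants.
See~\cite[Corollary~4.5 and Proposition~4.6]{Masson}, which cover both
dimensions.

\item[(I3)] There are $\delta\in(0,1)$ and $C_0$ such that, for $|v|>r>2$,
\[
\P\big[\exists t:X_t=v,\ e_r(v,\LE(X[0,t]))>C_0r^{-\delta}\big]\leq Cr^{-10}.
\]
For $d=2$ the event is empty, by the Beurling estimate. For $d=3$ this
follows from~\cite[Lemma~3.3]{SS}, taking $s=2$ and $K=10$ there.

\item[(I4)] Let $\omega$ be a path whose last vertex $p$ is its only vertex
outside $B_n$, and let $C\leq s\leq n$. A walk from $p$, conditioned to leave
$B(p,s)$ before returning to $\omega$, does so outside $B_{n+s/4}$ with
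probability at least $c$. See~\cite[Section~2]{Law2s}.
\end{enumerate}

We also use the domain Markov property~\cite[Proposition~7.3.1]{Law91}. Given
$\eta^N|_n$, the rest of $\eta^N$ is the loop erasure of a walk from its
endpoint, conditioned to leave $B_N$ before returning to $\eta^N|_n$.

\subsection{Soft obstacles}

Let $\zeta$ have density proportional to $e^{-2dt-gt^2}$, and put
$\kappa(s)=\E e^{-2g\zeta s}$. The function $\kappa$ is non-increasing, with
$\kappa(0)=1$ and $\kappa(s)\leq C/s$. Two decreasing functions of $\zeta$
are positively correlated, so $\kappa(s)\kappa(s')\leq\kappa(s+s')$. Let
$\ell_x[s,t]$ be the time $X$ spends at $x$ during $[s,t]$, and define
\[
W_\Lambda[s,t]=\prod_{x\in\Lambda}\kappa(\ell_x[s,t]).
\]
This weight is non-increasing in $\Lambda$ and in the time interval. For $n$
a power of two and $N=16n$, set
\[
y(n)=\E\big[W_{\eta^N|_n}[0,T_n]\big],\qquad
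z(n)=\E\big[W_{\eta^N}[0,T_N];\ X[0,T_N]\cap\eta^N\subset B_n\big].
\]

\begin{prop}\label{prop:soft}
For every power of two $n$, $\ y(n)\leq C\Es(n)$.
\end{prop}

The proof uses three lemmas. The first says that one intersection typically
leads to many.

\begin{lemma}\label{lem:returns}
Let $r>2$, $v\in\Lambda$ and $B=B(v,2r^{3/2})$. Suppose that
$e_r(x,\Lambda)\leq C_0r^{-\delta}$ for all $x\in\Lambda\cap B$. If $T$ is
the exit time from $B$, then
$\E_v[W_{\Lambda\cap B}[0,T]]\leq Cr^{-\delta/2}$.
\end{lemma}

\begin{proof}
Let $J=\lceil r^{\delta/2}\rceil$, so that $Jr<2r^{3/2}$. With probability at
least $1-C_0Jr^{-\delta}$, the walk makes $J$ successive returns to
$\Lambda$, each before moving further than $r$ from the previous one. It then
spends at least $J+1$ holding times in $\Lambda\cap B$ before $T$. Their sum
$\Gamma$ is independent of the skeleton, and $\E[1/\Gamma]=2d/J$. On this
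event the weight is at most $\kappa(\Gamma)\leq C/\Gamma$. The expectation is
therefore at most $C_0Jr^{-\delta}+C/J$.
\end{proof}

\subsection{Separation}

\begin{lemma}\label{lem:sep}
For $\eps\in(0,1/10)$ and all $n\geq n_0(\eps)$,
\[
y(n)\leq C_\eps\,z(n)+\frac{C}{\log(1/\eps)}\,y(n/4),
\]
where $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Let $\omega=\eta^N|_n$, with endpoint $p$, and let $q=X_{T_n}$. Call the pair
\emph{separated} if $\dist(p,X[0,T_n])\geq\eps n$ and
$\dist(q,\omega)\geq\eps n$.

Suppose first that it is separated. Let $\mathcal T_p$ be the set of points
within distance $\eps n/4$ of the ray $\{tp:t\geq1\}$, and define
$\mathcal T_q$ likewise. Projection onto the Euclidean ball of radius $n$ is
a contraction, and it moves each vertex of $\omega$ and of $X[0,T_n]$ by at
most one. So, for large $n$, $\mathcal T_p$ is disjoint from
$X[0,T_n]\cup\mathcal T_q$, and $\mathcal T_q$ is disjoint from $\omega$.

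Condition on $\omega$ and $X[0,T_n]$. With probability at least $c_\eps$,
$X[T_n,T_N]\subset\mathcal T_q$. The rest of $\eta^N$ is generated by an
independent conditioned walk from $p$. Apply (I4) with $s=\eps n/8$, noting
that to leave $B_N$ this walk must first leave $B(p,s)$. From an exit point
outside $B_{n+s/4}$, simple random walk leaves $B_N$ within
$\mathcal T_p\setminus B_{n+s/8}$ with probability at least $c_\eps$. Thus
the rest of $\eta^N$ lies in $\mathcal T_p$ with probability at least
$cc_\eps$. When both events occur there are no new intersections, so
$X[0,T_N]\cap\eta^N\subset B_n$ and $W_{\eta^N}[0,T_N]=W_\omega[0,T_n]$.
Separated pairs therefore contribute at most $C_\eps z(n)$ to $y(n)$.

For the other pairs, bound the weight by $W_{\omega_0}[0,T_{n/4}]$, where
$\omega_0=\eta^N|_{n/4}$, and condition on $\omega_0$ and $X[0,T_{n/4}]$.
Given also $\eta^N$, the walk $X$ visits $B(p,\eps n)$ before $T_N$ with
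probability at most $C/\log(1/\eps)$. Given instead all of $X$, consider the
conditioned walk that generates the rest of $\eta^N$. After it leaves
$B_{n/2}$, it is a simple random walk conditioned on an event of probability
at least $c$. So it visits $B(q,\eps n)$ with probability at most
$C/\log(1/\eps)$. Finally, $\E[W_{\omega_0}[0,T_{n/4}]]\leq Cy(n/4)$ by (I2).
\end{proof}

\subsection{The outermost intersection}

Write $q_j=y(2^j)/\Es(2^j)$.

\begin{lemma}\label{lem:outer}
For $n=2^j$, $\ z(n)\leq C\Es(n)\big(1+\sum_{l<j}2^{-\delta l/4}q_l\big)$.
\end{lemma}

\begin{proof}
We may assume $j>8$. Write $\eta=\eta^N$, and split $z(n)$ according to the
largest norm of a point of $X[0,T_N]\cap\eta$. If this is less than $2^8$,
then $X$ avoids $\lambda_{2^8}$. By (I1) and~\eqref{eq:Es}, this case
contributes at most $C\Es(n)$. Let $z_k$ be the contribution of the case
where it lies in $[2^k,2^{k+1})$, for $8\leq k<j$. Put
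\[
m=2^{k+4}\leq N/2,\qquad r=2^{k/2},\qquad
\Lambda_k=\{x:2^{k-1}\leq|x|<2^{k+2}\}.
\]
Let $\mathcal B$ be the event that $e_r(x,\eta)>C_0r^{-\delta}$ for some
$x\in\eta\cap\Lambda_k$.

\smallskip
\emph{Step 1: decomposing the walk.} Fix $\eta$. Let $\theta$ be the first
time $X$ visits a vertex of $\eta$ with norm in $[2^k,2^{k+1})$. Let
$\theta'$ be the subsequent exit time from $B=B(X_\theta,2r^{3/2})$. Since
$k\geq8$, we have $B\subset\Lambda_k$. On the event defining $z_k$, we have
$T_{2^{k-1}}\leq\theta<\theta'<T_N$, and $X$ avoids $\lambda_m$. Moreover,
\[
W_\eta[0,T_N]\leq W_{\eta|_{2^{k-1}}}[0,T_{2^{k-1}}]\;
W_{\eta\cap B}[\theta,\theta'],
\]
because the two factors involve disjoint sets of vertices.

Let $I$ be the conditional expectation of the first factor given $\eta$. The
function $O(x)=\P_x[X[0,T_N]\cap\lambda_m=\emptyset\mid\eta]$ is harmonic in
$B_m$, and $|X_{\theta'}|\leq m/2$. So $O(X_{\theta'})\leq CO(0)$. The strong
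Markov property and Lemma~\ref{lem:returns} now give
\begin{equation}\label{eq:zk}
z_k\leq C2^{-\delta k/4}\,\E[I\,O(0)]+C\,\E[1_{\mathcal B}\,O(0)].
\end{equation}
Here $I$ is a function of $\eta|_{2^{k-1}}$, and $O(0)$ is a function of
$\lambda_m$. By (I2), (I1) and~\eqref{eq:Es},
\[
\E[I\,O(0)]\leq Cy(2^{k-1})\frac{\Es(N)}{\Es(m)}\leq Cq_{k-1}\Es(n).
\]

\smallskip
\emph{Step 2: the event $\mathcal B$.} Condition on $\lambda_m=\lambda$, and
let $w$ be the first vertex of $\lambda$. By~\eqref{eq:LE}, the part of
$\eta$ before $w$ is distributed as the loop erasure of a walk $X'$ from $0$,
killed on leaving $B_N\setminus\lambda$, and conditioned to leave along an
edge from $B_m$ to $w$. Let $f(x)$ be the probability of this last event for
a walk started at $x$. The function $f$ is positive and harmonic in
$B_{m-1}$, so $f\leq Cf(0)$ on $\Lambda_k$.

Let $T^*$ be the first time $t$ at which $X'_t\in\Lambda_k$ and
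$e_r(X'_t,\LE(X'[0,t]))>C_0r^{-\delta}$. Every vertex of $\eta\cap\Lambda_k$
precedes $w$. The initial segment of $\eta$ ending at such a vertex $x$
equals $\LE(X'[0,t])$ for some $t$ with $X'_t=x$. Also, $e_r$ is
non-increasing in the set. So on $\mathcal B$ the time $T^*$ occurs before
$X'$ is killed. By the strong Markov property at $T^*$, the conditioning
increases the probability of this by a factor of at most
$\max_{\Lambda_k}f/f(0)$. By (I3) and a union bound,
\[
\P[\mathcal B\mid\lambda_m]\leq C|\Lambda_k|r^{-10}\leq C2^{-2k}.
\]
Hence $\E[1_{\mathcal B}O(0)]\leq C2^{-2k}\Es(N)/\Es(m)\leq C2^{-k}\Es(n)$,
by (I1) and~\eqref{eq:Es}. Summing~\eqref{eq:zk} over $k$ proves the lemma.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
Since $\Es(n/4)\leq C\Es(n)$, we can fix $\eps$ so small that
Lemmas~\ref{lem:sep} and~\ref{lem:outer} give, for all large $j$,
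\[
q_j\leq C+C\sum_{l<j}2^{-\delta l/4}q_l+\tfrac12q_{j-2}.
\]
Thus $q_j^*=\max_{l\leq j}q_l$ satisfies
$q^*_j\leq C'+C'\sum_{l<j}2^{-\delta l/4}q^*_l$ for all $j$. By induction,
$q_j^*\leq C'\prod_{l\geq0}(1+C'2^{-\delta l/4})<\infty$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:up23}]
Let $s=\min(|b|,R-|b|)$. If $s<8$, use $U_{g,R}(b)\leq G_0(0,b)$, which
follows from~\eqref{eq:escape}, together with $R\Es(R)\geq c$. Otherwise let
$n$ be the largest power of two with $8n\leq s$. Let $T$ be the exit time
from $B(b,n)$. By the strong Markov property and Harnack's inequality, for
$h\geq0$,
\[
G_h(b,0)\leq\E_b\big[e^{-h\cdot\ell[0,T]}G_0(X_T,0)\big]
\leq CG_0(0,b)\,\E_b\big[e^{-h\cdot\ell[0,T]}\big].
\]
Insert this in~\eqref{eq:escape}, keep only the potential on $\LE$, and apply
Lemma~\ref{lem:dom}. This gives
$U_{g,R}(b)\leq CG_0(0,b)\,\E_b[W_\eta[0,T]]$. By
Theorem~\ref{thm:exact}(a), $\eta$ is here an independent loop-erased walk
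from $b$ in $B_R$. Translate $b$ to the origin and keep only $\eta|_n$. By
(I2), Proposition~\ref{prop:soft} and~\eqref{eq:Es},
\[
\E_b[W_\eta[0,T]]\leq Cy(n)\leq C\Es(n)\leq CR\Es(R)/s .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:bounds} for $d\geq4$}\label{sec:high}

We begin with an inequality that holds on any finite graph. For
$K\subset\cV$ let $\Cp(K)=\sum_cm_c^2\,\P_c[X\text{ visits }K]$.

\begin{prop}\label{prop:cubic}
For every $a\in\cV$ and $g>0$,
\[
\Big(\sum_bU(a,b)\Big)^3\leq\frac1{2g}\Big(\sum_bG_0(a,b)\Big)^2\,
\E_a\big[\Cp(X[0,\life))\big].
\]
\end{prop}

\begin{proof}
Define a measure $\nu$ on pairs $(x,t)\in\cV\times[0,\infty)^\cV$ by
\[
\nu[F]=\E_a\int_0^\life\rho(L(s))\,F(X_s,L(s))\,ds,
\]
and let $u(x,t)=u_{2gt}(x)$. By~\eqref{eq:gauss} and~\eqref{eq:FK},
\begin{gather*}
\nu[1]=\sum_b\Av[D(i\xi)G_{i\xi}(a,b)]/D(0)=\sum_bG_0(a,b),\\
\E_x[\rho(t+L)]=\Av\big[D(i\xi)u_{i\xi}(x)e^{-i\xi\cdot t}\big]/D(0)
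=\rho(t)\,u(x,t).
\end{gather*}
The second line and the Markov property give
\begin{equation}\label{eq:nu}
\Q_a\Big[\int_0^\life F(X_s,L(s))\,ds\Big]=\nu[Fu].
\end{equation}
Taking $F=1$ shows that $\sum_bU(a,b)=\nu[u]$.

Next let $\mathcal C(h)=\sum_cm_c^2(1-u_h(c))$. Then $\mathcal C(0)=0$, and
$\partial_{h_x}\mathcal C(h)=u_h(x)^2$ because $G_h$ is symmetric. So
$\mathcal C(2gL)=2g\int_0^\life u(X_s,L(s))^2\,ds$, and~\eqref{eq:nu} gives
$\Q_a[\mathcal C(2gL)]=2g\,\nu[u^3]$.

Apply~\eqref{eq:shorter} with $h=2gL'$, where $L'$ is the local time of an
independent walk from $c$. It shows that $\Q_a[u_{2gL}(c)]$ is at least the
probability that independent walks from $a$ and $c$ have disjoint ranges.
Hence $2g\,\nu[u^3]\leq\E_a[\Cp(X[0,\life))]$. The claim follows from
H\"older's inequality $\nu[u]^3\leq\nu[1]^2\nu[u^3]$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:up4}]
We have $\sum_bG_0(0,b)\leq CR^2$ and $U_{g,R}(b)\leq G_0(0,b)$, which
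settles $d\geq5$. For $d=4$ it suffices, by Proposition~\ref{prop:cubic}, to
show that the expected capacity of the range is at most $CR^2/\log R$.

Let $Y$ be discrete-time simple random walk from $0$, and let $T$ be its exit
time from $B_R$. A last-exit decomposition and the identity $u_0=1$ give
$\Cp(K)=8\sum_{x\in K}\P_x[X\text{ never returns to }K]$. Index the vertices
of $K=Y[0,T)$ by the time $t$ of the last visit, and put
$k=\lfloor\sqrt R\rfloor$. Times with $t<k$ or $|Y_t|\geq R-k$ contribute at
most $Ck+Ck^2\leq CR$ in expectation.

For any other time, $t+k<T$, and an independent walk $Y'$ from $Y_t$ needs
more than $k$ steps to leave $B_R$. The expected contribution of $t$ is thus
at most
\[
8\,\P[T>t-k]\;\P\big[Y'(0,k]\cap Y[t-k,t+k]=\emptyset,\
Y_t\notin Y(t,t+k]\big].
\]
We have used that the second event depends only on $Y'-Y_t$ and the
increments of $Y$ after time $t-k$. Its probability is at most $C/\log k$
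by~\cite[Corollary~4.2.5]{Law91}. Summing over $t\geq k$ and using
$\E T\leq CR^2$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

Put $r=\sqrt R$. Call a self-avoiding path $\eta$ \emph{good} if
$e_r(x,\eta)\leq C_0r^{-\delta}$ for all $x\in\eta$ with $|x|>r$. By
Theorem~\ref{thm:exact}(a), (I3) and a union bound, $\LE$ is good with
$\Q_0$-probability at least $1-CR^{-2}$. Fix a good $\eta$, write
$\Q^\eta=\Q_0[\,\cdot\mid\LE=\eta]$, and let
\[
K=\{x\in B_R:\dist(x,\eta)\geq\eps R\}.
\]
We show that $\Q^\eta[X\text{ avoids }K]\to1$, uniformly in $\eta$. We may
assume that $K$ is not empty.

\smallskip
\emph{Step 1: a determinant inequality.} Let $V=2gL1_\eta$. Let $M_V$ be the
restriction of $G_V$ to $K\times K$. Let $M$ be the restriction of the Green
function of the walk that is also killed on hitting $\eta$. Take $h=t1_K$
in~\eqref{eq:restrict}. Since $V\leq2gL$, \eqref{eq:mono} gives
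\[
\det(1+tM)=\frac{D_\eta(h)}{D_\eta(0)}
\leq\Q^\eta\big[e^{-h\cdot L}\det(1+tM_V)\big].
\]
Divide by $t^{|K|}$ and let $t\to\infty$. By dominated convergence,
\begin{equation}\label{eq:test}
1\leq\Q^\eta\big[e^\Delta;\ X\text{ avoids }K\big],\qquad
e^\Delta=\det M_V/\det M .
\end{equation}

\smallskip
\emph{Step 2: expanding $\Delta$.} For $x\in K$ and $v\in\eta$, let $H(x,v)$
be the probability that a walk from $x$ first hits $\eta$ at $v$. Let
$H_V(v,x)$ be the probability that a walk from $v$ survives the potential $V$
and first hits $K$ at $x$. Both walks are killed on leaving $B_R$. With
$\Pi_V=HH_V$, the strong Markov property gives $M_V=M+\Pi_VM_V$.

The $\eps R$-neighbourhood of $\eta$ contains a chain of at most $C_\eps$
overlapping balls of radius $\eps R/4$ that leads from any given $v\in\eta$
out of $B_R$. So a walk from $v$ leaves $B_R$ before hitting $K$ with
probability at least $c_\eps$. Hence the row sums of $\Pi_0$ are at most
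$1-c_\eps$. Since $0\leq\Pi_V\leq\Pi_0$ entrywise,
\[
\Delta=-\log\det(1-\Pi_V)=\sum_{j\geq1}\frac1j\tr\Pi_V^j .
\]

Let $s(v)$ be the probability that a walk on $\Z^d$ from $v$ survives $V$
until it leaves $B(v,\eps R/4)$. For $x\in K$, let $F(x)$ be the maximum,
over starting points within distance $\eps R/2$ of $\eta$, of the probability
that a walk on $\Z^d$ first hits $K$ at $x$. Cover these starting points by
$C_\eps$ balls of radius $\eps R/8$ centred at such points. Harnack's
inequality then gives $\sum_xF(x)\leq C_\eps$.

We have $H_V(v,x)\leq s(v)F(x)$, and so $\Pi_V(x',x)\leq(Hs)(x')F(x)$. Use
this bound for one factor in each trace, and $\Pi_V\leq\Pi_0$ for the others.
The result is
\[
0\leq\Delta\leq\sum_{j\geq0}\sum_{x\in K}F(x)\,(\Pi_0^jHs)(x).
\]
Given $\eta$, only $s$ is random here, and $s\leq1$. Therefore
\begin{equation}\label{eq:Delta}
\Delta\leq C_\eps,\qquad
\Q^\eta[\Delta]\leq C_\eps\max_{x\in K}\sum_{v\in\eta}H(x,v)\,\Q^\eta[s(v)].
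\end{equation}

\smallskip
\emph{Step 3: $\Delta$ is small.} Let $R$ be large. If $|v|\geq3R^{3/4}$,
then Lemmas~\ref{lem:dom} and~\ref{lem:returns} give
$\Q^\eta[s(v)]\leq CR^{-\delta/4}$, because $\eta$ is good. Every $x\in K$
has $|x|\geq\eps R$, so the remaining vertices $v$ have total $H(x,\cdot)$-mass
at most $C_\eps/\log R$. Thus $\Q^\eta[\Delta]\leq C_\eps/\log R$.
By~\eqref{eq:test} and~\eqref{eq:Delta},
\[
1\leq\Q^\eta[X\text{ avoids }K]+e^{C_\eps}\,\Q^\eta[\Delta]
=\Q^\eta[X\text{ avoids }K]+o(1).
\]
This proves the first assertion of Theorem~\ref{thm:limit}. The second
follows from Theorem~\ref{thm:exact}(a), since the range of $X$ contains
$\LE$. \qed

\end{document}
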